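\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{theorem}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}

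\title{Pure inseparability from a single order of differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Buey de Andr\'es and Sulca characterized the purely inseparable ring extensions of exponent $e$ by conditions on the principal parts, or on the differential operators, of all the orders $1,p,\ldots,p^{e-1}$. We prove that over a base with connected spectrum the last order is enough. The only exception concerns the principal parts of quadratic algebras in characteristic two.

We then study which other orders can be used. For principal parts, every order $n\geq p^{e-1}$ works as long as the $(n+1)$-st power of the diagonal ideal is non-zero. For differential operators, every order $p^{e-1}\leq n\leq p^e-3$ works as long as some endomorphism has order greater than $n$. The lower bound is sharp for all $p$, and the upper bound is sharp for $p\geq5$.
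\end{abstract}

\maketitle

\section{Introduction}

\noindent We fix a prime $p$. Rings are commutative, unital and of characteristic $p$. They need not be Noetherian or reduced.

\medskip

For a ring extension $A\subset C$ we put $C^{[i]}:=A[C^{p^i}]$. The \textit{exponent} of the extension is the least $e\geq0$ with $C^{[e]}=A$, if there is one.

\begin{definition}
Let $A\subset C$ be a finite extension of finite exponent.
\begin{enumerate}[(i)]
\item It is \textit{purely inseparable} if $C$ is projective over $A$ and, for each prime $\p\subset A$, some faithfully flat base change $A_\p\to A'$ turns $C_\p$ into an algebra $A'[X_1,\ldots,X_d]/\langle X_1^{p^{e_1}},\ldots,X_d^{p^{e_d}}\rangle$.
\item It is an \textit{$\mc F$-extension} if $C$ is projective over $C^{[i]}$ for every $i\geq0$.
\end{enumerate}
\end{definition}

Purely inseparable extensions go back to Yuan \cite{Yuan} in exponent one and to Pauer \cite{Pauer} in general. Let $J$ be the kernel of the multiplication $C\otimes_AC\to C$, and let $\PP^n_{C/A}=(C\otimes_AC)/J^{n+1}$ be the module of principal parts. Its dual is the module $\Diff^n_A(C)\subset\End_A(C)$ of differential operators of order $\leq n$. Sancho de Salas \cite{San} characterized pure inseparability by the projectivity of all the $\PP^n_{C/A}$. The strongest result of this kind that we know is the following.

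\begin{theorem}[del Buey de Andr\'es and Sulca, {\cite[Theorem 1]{dBS}}]\label{thm: dBS}
For a finite extension $A\subset C$ of exponent $e\geq1$, the following are equivalent.
\begin{enumerate}
\item $A\subset C$ is purely inseparable.
\item $\PP^n_{C/A}$ is a projective $C$-module for $n=1,p,\ldots,p^{e-1}$.
\item $A\subset C$ is an $\mc F$-extension and $\Diff^n_A(C)$ is a $C$-direct summand of $\End_A(C)$ for $n=1,p,\ldots,p^{e-1}$.
\end{enumerate}
In that case, {\rm(2)} and {\rm(3)} hold for all $n\geq0$.
\end{theorem}

Their proof goes down the tower $C\supset C^{[1]}\supset\cdots\supset A$ and uses one order at each step. We show that the conditions in the orders $1,p,\ldots,p^{e-2}$ can be removed.

\begin{thmx}\label{thm: A}
Let $A\subset C$ be a finite extension of exponent $e\geq1$ with $\Spec(A)$ connected. The following are equivalent.
\begin{enumerate}
\item $A\subset C$ is purely inseparable.
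\item $A\subset C$ is an $\mc F$-extension and $\Diff^{p^{e-1}}_A(C)$ is a $C$-direct summand of $\End_A(C)$.
\end{enumerate}
Unless $p=2$ and $C$ is a projective $A$-module of rank two, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\PP^{p^{e-1}}_{C/A}$ is a projective $C$-module.
\end{enumerate}
\end{thmx}

The exception does occur (Example \ref{ex: quadratic}). We next ask which orders $n$ can replace $p^{e-1}$. Smaller ones cannot (Example \ref{ex: low}). When $J^{n+1}=0$, the projectivity of $\PP^n_{C/A}$ only says that $C$ is projective over $A$ (Lemma \ref{lem: support}). For principal parts, every remaining order works.

\begin{thmx}\label{thm: B}
Let $A\subset C$ be as in Theorem \ref{thm: A}, and let $n\geq p^{e-1}$ be such that $J^{n+1}\neq0$. Then $A\subset C$ is purely inseparable if and only if $\PP^n_{C/A}$ is a projective $C$-module.
\end{thmx}

For differential operators the answer is different.

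\begin{thmx}\label{thm: C}
Let $A\subset C$ be as in Theorem \ref{thm: A}, and let $p^{e-1}\leq n\leq p^e-3$. Then $A\subset C$ is purely inseparable if and only if it is an $\mc F$-extension and $\Diff^n_A(C)$ is a proper $C$-direct summand of $\End_A(C)$.
\end{thmx}

For $p\geq5$ and every $e$, the statement fails both at $n=p^{e-1}-1$ and at $n=p^e-2$. In fact, Example \ref{ex: sharp} is an $\mc F$-extension that is purely inseparable generically but not globally, and for which $\Diff^n_A(C)$ is a direct summand for every $n$ outside the above interval. For $p=2,3$ we do not determine the best upper bound. The $\mc F$-condition cannot be weakened to projectivity over $A$ (Example \ref{ex: F needed}).

\medskip

Criteria with a single order are known for regularity. Barajas and Duarte \cite{BD} treated hypersurfaces, and Brenner, Jeffries and N\'u\~nez-Betancourt \cite[Theorem 10.2]{BJNB} proved that a closed point of a variety over a perfect field is regular if one module of principal parts of positive order is free there. Theorem \ref{thm: B} is an analogue for algebras with no smooth points. The condition on $\Diff^n_A(C)$ says roughly that $\PP^n_{C/A}$ is projective modulo torsion. For varieties, this is the condition studied in Nobile's problem for higher Nash blowups; see \cite{DNB}, \cite{Sao}. We do not use these results.

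Theorem \ref{thm: B} comes from a first-order deformation argument and a decomposition of $\PP^n_{C/A}$ along a $p$-basis. For differential operators we pass to a valuation ring and use the standard degeneration to initial terms. The hypothesis in order $n$ bounds the degrees of the relations of the degenerate algebra. On the other hand, by a theorem of Avramov, the minimal relations of the special fiber of $C^{[e-1]}$ remain minimal in that of $C$. Comparing these two facts gives an element whose brackets with the operators of order $n$ produce the operators of all lower orders. Theorem \ref{thm: dBS} then applies.

\subsection{Organization}
Section \ref{sec: prelim} states the known results that we use. In Section \ref{sec: parts} we study principal parts and prove Theorem \ref{thm: B}. In Section \ref{sec: operators} we study differential operators and complete the proofs of Theorems \ref{thm: A} and \ref{thm: C} (see Theorem \ref{thm: operators}). Section \ref{sec: examples} contains the examples.

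\section{Preliminaries}\label{sec: prelim}

In \S\ref{ss: known} we recall some facts on extensions of finite exponent, in \S\ref{ss: diagonal} we look at the powers of the diagonal ideal, and in \S\ref{ss: Avramov} we state Avramov's theorem.

\subsection{Extensions of finite exponent}\label{ss: known}
Let $A\subset C$ be finite of finite exponent. The map $\Spec(C)\to\Spec(A)$ is a homeomorphism, and we identify the two spaces. Elements $x_1,\ldots,x_d$ form a \textit{$p$-basis} of $C$ over $C^{[1]}$ if the monomials $x^\alpha$ with $0\leq\alpha_i<p$ form a basis of $C$ over $C^{[1]}$.

\begin{proposition}[{\cite{Pauer}; see \cite[\S3.1 and \S4.1]{dBS}}]\label{prop: known}
Let $A\subset C$ be finite of finite exponent.
\begin{enumerate}
\item If $dx_1,\ldots,dx_d$ generate $\Omega_{C/A}$, then $C=A[x_1,\ldots,x_d]$. They form a basis of $\Omega_{C/A}$ if and only if $x_1,\ldots,x_d$ is a $p$-basis of $C$ over $C^{[1]}$.
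\item If $C$ has a $p$-basis over $C^{[1]}$ and $A\subset C^{[1]}$ is purely inseparable, then so is $A\subset C$. If $A\subset C$ is purely inseparable, then it is an $\mc F$-extension and each $A\subset C^{[i]}$ is purely inseparable.
\item Pure inseparability is preserved by base change and descends along faithfully flat maps.
\item If $A\subset C$ is an $\mc F$-extension, then each $C^{[i]}$ is projective over $C^{[i+1]}$ and over $A$, and its formation commutes with any base change. Such an extension is purely inseparable if and only if all its fibers are.
\end{enumerate}
\end{proposition}

A purely inseparable algebra over an algebraically closed field is itself a truncated polynomial algebra. Indeed, the scheme of isomorphisms with a suitable one is non-empty and of finite type, so it has a rational point.

\subsection{Powers of the diagonal ideal}\label{ss: diagonal}
The ring $C$ acts on $C\otimes_AC$ through the first factor, so that $\End_A(C)=(C\otimes_AC)^*$ and $\Diff^n_A(C)=(\PP^n_{C/A})^*$. The formation of $\PP^n_{C/A}$ commutes with base change. We set $\PP^n_{C/A}=0$ for $n<0$.

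For a prime $\p\subset A$, let $\kappa$ be the residue field of $C_\p$. The image $\n$ of $J$ in $\kappa\otimes_AC$ is the maximal ideal of this Artinian local ring, and $\kappa\otimes_C\PP^n_{C/A}=(\kappa\otimes_AC)/\n^{n+1}$. We define
\[
N_C(\p):=\max\{j\geq0:\n^j\neq0\}.
\]

\begin{lemma}\label{lem: support}
Let $A\subset C$ be finite of finite exponent, and assume that $\PP^n_{C/A}$ is projective.
\begin{enumerate}
\item The support of the finite $C$-module $J^{n+1}$ is $\{\p:N_C(\p)>n\}$.
\item If $J^{n+1}=0$, then $C$ is projective over $A$, and $C^{[i]}=A$ whenever $p^i>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Since $J^{n+1}$ is a direct summand of $C\otimes_AC$, we have $\kappa\otimes_CJ^{n+1}=\n^{n+1}$. Now apply Nakayama's lemma.

(2): We may assume that $C\otimes_AC$ is free of rank $r$. The Fitting ideals of the $A$-module $C$ satisfy $\operatorname{Fitt}_{r-1}\cdot C=0$ and $\operatorname{Fitt}_r\cdot C=C$. As $A\to C$ is injective and finite, $\operatorname{Fitt}_{r-1}=0$ and $\operatorname{Fitt}_r=A$. So $C$ is locally free of rank $r$. If $p^i>n$, then $1\otimes x^{p^i}-x^{p^i}\otimes1\in J^{p^i}=0$ for all $x\in C$, and $x^{p^i}\in A$ by faithful flatness.
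\end{proof}

\subsection{Minimal relations and flat maps}\label{ss: Avramov}

\begin{theorem}[Avramov, \cite{Avr}; see also \cite{ABM}]\label{thm: Avramov}
Let $k$ be a field, let $X$ and $Y$ be finite sets of variables, and let $I'\subset\langle Y\rangle^2$ and $I\subset\langle X\rangle$ be ideals defining Artinian local algebras $k[Y]/I'$ and $k[X]/I$. Let $\phi\colon k[Y]\to k[X]$ be a $k$-algebra map with $\phi(\langle Y\rangle)\subset\langle X\rangle$ that induces a flat map $k[Y]/I'\to k[X]/I$. Then the induced map
\[
I'/\langle Y\rangle I'\longrightarrow I/\langle X\rangle I
\]
is injective.
\end{theorem}

The usual formulation is that a flat local map is injective on the Andr\'e--Quillen homology $H_2(-,k,k)$. This gives the above statement, because the Jacobi--Zariski sequence identifies $H_2(k[X]/I,k,k)$ functorially with the kernel of $I/\langle X\rangle I\to\langle X\rangle/\langle X\rangle^2$.

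\section{Purely inseparable extensions and one module of principal parts}\label{sec: parts}

In this section $A\subset C$ is finite of finite exponent. In \S\ref{ss: omega} we pass from $\PP^n_{C/A}$ to $\Omega_{C/A}$, and in \S\ref{ss: descent} we pass from $C$ to $C^{[1]}$. Theorem \ref{thm: B} follows by induction.

\subsection{From principal parts to K\"ahler differentials}\label{ss: omega}

\begin{proposition}\label{prop: omega}
Assume that $\PP^n_{C/A}$ is projective and that $1\leq n\leq N_C(\p)$. Then, after inverting an element of $A\setminus\p$, the ring $C$ has a $p$-basis over $C^{[1]}$.
\end{proposition}

\begin{proof}
The module $\PP^1_{C/A}=C\oplus\Omega_{C/A}$ is a quotient of $\PP^n_{C/A}$ by a finite submodule, so $\Omega_{C/A}$ is finitely presented. By Proposition \ref{prop: known}(1), it suffices to show that it is free at $\p$. Thus we assume that $A$ is local with maximal ideal $\p$.

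Choose $x_1,\ldots,x_d$ whose differentials generate $\Omega_{C/A}$ minimally, and write $C=A[X]/I$ accordingly. Let $\mf b\subset C$ be the ideal generated by the partial derivatives $\partial_if(x)$, for $f\in I$. It is proper and finitely generated, and we have to show that it is zero. Suppose not. Then there are a $C$-linear map $\lambda\colon\mf b\to\kappa$ and an $f\in I$ such that
\[
\ell:=\sum_i\lambda(\partial_if(x))U_i\in\kappa[U_1,\ldots,U_d]
\]
is non-zero. Let $z_i=1\otimes x_i-x_i\otimes1$, and let $u_i$ be its image in $\kappa\otimes_AC$. The $u_i$ generate $\n$.

Let $L$ be the kernel of the surjection $T:=C[U]/\langle U\rangle^{n+1}\to\PP^n_{C/A}$ given by $U_i\mapsto z_i$. It is a direct summand of $T$. For a monomial $g$ of degree $n-1$, we have
\[
g\,f(x+U)=g\sum_i\partial_if(x)U_i\in L\cap\mf bT=\mf bL.
\]
The map $\lambda\otimes1\colon\mf bT=\mf b\otimes_CT\to\kappa\otimes_CT$ sends this element to $g\ell$, and it sends $\mf bL$ into $\kappa\otimes_CL$. Hence
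\begin{equation}\label{eq: ell}
\ell(u)\,\n^{n-1}\subset\n^{n+1}.
\end{equation}

Choose $v\in\kappa^d$ with $\ell(v)=1$ and put $\partial_v=\sum v_i\,\partial/\partial U_i$. As $\mf b$ is proper, $x_i\mapsto\bar x_i+\varepsilon v_i$ defines an $A$-algebra map $C\to\kappa[\varepsilon]$, where $\varepsilon^2=0$. The module
\[
M:=\kappa[\varepsilon]\otimes_C\PP^n_{C/A}=(\kappa\otimes_AC)[\varepsilon]/\langle u-\varepsilon v\rangle^{n+1}
\]
is free over $\kappa[\varepsilon]$. Let $h\in\kappa[U]$ be a form of degree $n$. By \eqref{eq: ell}, there is $H\in\langle U\rangle^{n+2}$ such that $G:=\ell h-H$ satisfies $G(u)=0$. Since $G\in\langle U\rangle^{n+1}$, in $M$ we have
\[
0=G(u-\varepsilon v)=-\varepsilon\,(\partial_vG)(u).
\]
By freeness, $(\partial_vG)(u)$ vanishes in $M/\varepsilon M$, that is, it lies in $\n^{n+1}$. But $\partial_vG=h+\ell\,\partial_vh-\partial_vH$, so \eqref{eq: ell} gives $h(u)\in\n^{n+1}$. Thus $\n^n=\n^{n+1}$, and so $\n^n=0$. This contradicts $n\leq N_C(\p)$.
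\end{proof}

\subsection{Principal parts along a $p$-basis}\label{ss: descent}
For $n$ divisible by $p$, the summand $\alpha=0$ in the next lemma is the one found in \cite[\S4.3]{dBS}; see also \cite[Lemma 3.3]{San}.

\begin{lemma}\label{lem: decomposition}
Assume that $C$ has a $p$-basis $x_1,\ldots,x_d$ over $B:=C^{[1]}$. For $\alpha\in\{0,\ldots,p-1\}^d$, put $j(\alpha)=\lfloor(n-|\alpha|)/p\rfloor$. Then the surjection $C\otimes_AC\to\PP^n_{C/A}$ is isomorphic to the direct sum over $\alpha$ of the surjections
\[
C\otimes_B(B\otimes_AB)\longrightarrow C\otimes_B\PP^{j(\alpha)}_{B/A}.
\]
Moreover, $N_C(\p)=pN_B(\p)+d(p-1)$ for all $\p$.
\end{lemma}

\begin{proof}
Put $z_i=1\otimes x_i-x_i\otimes1$. The ring $C\otimes_AC$ is free over $C\otimes_AB=C[z_1^p,\ldots,z_d^p]$, with basis the $z^\alpha$. Let $J_1\subset C\otimes_AB$ be the ideal generated by the $z_i^p$, so that $(C\otimes_AB)/J_1^{j+1}=C\otimes_B\PP^j_{B/A}$. The $C$-module $J^{n+1}$ is spanned by the $z^{\alpha+p\gamma}$ with $|\alpha|+p|\gamma|>n$. Therefore $J^{n+1}=\bigoplus_\alpha J_1^{j(\alpha)+1}z^\alpha$, where non-positive powers denote the unit ideal. This is the first assertion. Tensoring with $\kappa$, we see that $N_C(\p)\leq n$ if and only if $N_B(\p)\leq j(\alpha)$ for all $\alpha$. This gives the second.
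\end{proof}

\begin{proposition}\label{prop: local}
Assume that $\PP^n_{C/A}$ is projective, that $0\leq n\leq N_C(\p)$, and that $C^{[i]}=A$ whenever $p^i>n$. Then $A\subset C$ is purely inseparable on a neighborhood of $\p$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $C=A$. Let $n\geq1$. By Proposition \ref{prop: omega}, we may assume that $C$ has a $p$-basis of $d$ elements over $B=C^{[1]}$. Put $j=\min\{\lfloor n/p\rfloor,N_B(\p)\}$. As $|\alpha|$ runs from $0$ to $d(p-1)$, the integer $j(\alpha)$ of Lemma \ref{lem: decomposition} decreases in steps of at most one. It starts at $\lfloor n/p\rfloor$, and it ends at a value $\leq N_B(\p)$ because $n\leq N_C(\p)$. Hence $j=j(\alpha)$ for some $\alpha$, and $\PP^j_{B/A}$ is projective by faithfully flat descent.

We check that, near $\p$, we have $B^{[i]}=A$ whenever $p^i>j$. If $j=\lfloor n/p\rfloor$, this holds because $p^{i+1}>n$. If $j=N_B(\p)$, it follows from the two parts of Lemma \ref{lem: support} applied to $B$. By induction, $A\subset B$ is purely inseparable near $\p$, and we conclude by Proposition \ref{prop: known}(2).
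\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
One direction is part of Theorem \ref{thm: dBS}. Assume that $\PP^n_{C/A}$ is projective. The support $Z$ of $J^{n+1}$ is closed and non-empty. By Lemma \ref{lem: support} and Proposition \ref{prop: local}, each point of $Z$ has a neighborhood on which the extension is purely inseparable. There $J^{n+1}$ is finite projective, so $Z$ is open. By connectedness, $Z=\Spec(A)$.
\end{proof}

\begin{corollary}\label{cor: parts}
Conditions {\rm(1)} and {\rm(3)} of Theorem \ref{thm: A} are equivalent, unless $p=2$ and $C$ is projective of rank two over $A$.
\end{corollary}

\begin{proof}
Let $q=p^{e-1}$ and assume (3). By Theorem \ref{thm: B}, it suffices to show that $J^{q+1}=0$ only in the excluded case. If $J^{q+1}=0$, then $C$ is projective over $A$ by Lemma \ref{lem: support}, so $M=C/A$ is projective of some constant rank $r\geq1$. Choose $y=x^q\notin A$. For every $c\in C$ we have $(1\otimes y-y\otimes1)(1\otimes c-c\otimes1)=0$. Hence $\bar y\otimes\bar c+\bar c\otimes\bar y=0$ in $M\otimes_AM$. Letting $\bar c$ run through a local basis, we get $\bar y=0$ if $r\geq2$, and $2\bar y=0$ if $r=1$. So $r=1$ and $p=2$.
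\end{proof}

\section{Purely inseparable extensions and one module of differential operators}\label{sec: operators}

We fix $e\geq1$ and an order $n$, where
\[
q:=p^{e-1},\qquad q\leq n\leq\max\{q,\,pq-3\}.
\]
Most of the section takes place over a valuation ring. In \S\ref{ss: valuation} we reduce the problem there to finding one element whose $n$-th power is non-zero in the fiber of the principal parts modulo torsion. In \S\ref{ss: initial} and \S\ref{ss: relations} we study the algebra of initial terms, and in \S\ref{ss: element} we find the element. We return to an arbitrary base in \S\ref{ss: general}.

\subsection{Extensions of a valuation ring}\label{ss: valuation}

\begin{setting}\label{setting}
Let $V$ be a valuation ring whose fraction field $K$ is algebraically closed, and let $k$ be its residue field, which is algebraically closed as well. Let $V\subset C$ be an $\mc F$-extension such that
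\[
S:=K\otimes_VC=K[u_1,\ldots,u_d]/\langle u_1^{q_1},\ldots,u_d^{q_d}\rangle,
\]
where $pq=q_1\geq\cdots\geq q_d\geq p$ are powers of $p$. We assume that the image $Q$ of $C\otimes_VC$ in $\PP^n_{S/K}$ is a free $C$-module.
\end{setting}

We keep this setting until \S\ref{ss: general}. Let $a\geq1$ be the number of indices with $q_i=pq$, and let $N=\sum(q_i-1)$. Put $\bar C=k\otimes_VC$ and let $\epsilon\colon\bar C\to k$ be the residue map.

Finite torsion-free $V$-modules are free, so the intersection of $C$ with any $K$-subspace of $S$ is a free direct summand of $C$. This applies to $F^j:=C\cap\langle u\rangle^j$, where $F^j=C$ for $j\leq0$. We have $C/F^1=V$, since $V$ is integrally closed. The images $\bar F^j\subset\bar C$ form a multiplicative filtration, and $\dim_k\bar F^j/\bar F^{j+1}$ is the dimension of the degree $j$ part $S_j$ of $S$. An operator of order $\leq l$ on $C$ extends to $S$, so it sends $F^j$ into $F^{j-l}$. Finally,
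\begin{equation}\label{eq: fiber of Q}
V\otimes_CQ=C/F^{n+1},
\end{equation}
because the left side is a free quotient of $C$ with generic fiber $S/\langle u\rangle^{n+1}$.

\begin{proposition}\label{prop: criterion}
If some $x\in\bar F^1$ satisfies $x^n\notin\bar F^{n+1}$, then $V\subset C$ is purely inseparable.
\end{proposition}

\begin{proof}
Lift $x$ to $F^1$. Since $Q$ is free, \eqref{eq: fiber of Q} shows that every linear form on $\bar C/\bar F^{n+1}$ equals $\epsilon\circ\delta$ for some $\delta\in\Diff^n_V(C)$. For any operator $\delta$, put $\delta'=\delta\circ x-x\circ\delta$. This lowers the order by one, and $\epsilon\delta'(h)=\epsilon\delta(xh)$.

Choose $\delta_n\in\Diff^n_V(C)$ with $\epsilon\delta_n(x^n)\neq0$, and define $\delta_{l-1}=\delta_l'$. Then $\delta_0$ is multiplication by a unit. Suppose that $0\leq i<n$, $h\in\bar F^i$ and $xh\in\bar F^{i+2}$. The inclusion $\delta_l(h)\in\bar F^{i+1-l}$ is trivial for $l=i+1$, and it passes from $l$ to $l-1$ because $\delta_{l-1}(h)=\delta_l(xh)-x\delta_l(h)$. For $l=0$ it says that $h\in\bar F^{i+1}$. It follows that
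\[
x^{n-j}\colon\bar C/\bar F^{j+1}\longrightarrow\bar C/\bar F^{n+1}
\]
is injective for $0\leq j\leq n$. So every linear form on $\bar C/\bar F^{j+1}$ can be written as $h\mapsto\epsilon\delta(x^{n-j}h)$ with $\delta$ of order $\leq n$. Taking $n-j$ brackets with $x$, we write it as $\epsilon\circ\tilde\delta$ with $\tilde\delta$ of order $\leq j$.

Choose operators of order $\leq j$ that give a basis of these linear forms. They are independent in $k\otimes_C\End_V(C)=\Hom_k(\bar C,k)$, so they span a free direct summand $D$ of $\End_V(C)$, of rank $\dim_KS/\langle u\rangle^{j+1}$. This is also the rank of the free $S$-module $\Diff^j_K(S)$. Hence $K\otimes_VD=\Diff^j_K(S)$, and since $\End_V(C)/D$ is torsion-free, $D=\Diff^j_V(C)$. As $n\geq p^{e-1}$, Theorem \ref{thm: dBS} applies.
\end{proof}

\subsection{The algebra of initial terms}\label{ss: initial}
Let $\mc B=\{\beta\in\mathbb N_0^d:\beta_i<q_i\}$, and let $\e_1,\ldots,\e_d$ be the unit vectors. We order $\mathbb N_0^d$ first by the degree $|\beta|$ and then lexicographically, so that $j\e_1$ is the largest vector of degree $j$. Let $C_{\geq\beta}$ be the set of elements of $C$ that involve only monomials $u^\gamma$ with $\gamma\geq\beta$. These form a multiplicative filtration by direct summands. So $C$ has a $V$-basis adapted to it,
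\[
f_\beta=c_\beta u^\beta+(\text{terms with larger exponent}),\qquad\beta\in\mc B,\quad c_\beta\in K^\times,\quad f_0=1.
\]
Let $R$ be the $\mathbb N_0^d$-graded algebra associated with the induced filtration of $\bar C$, and let $[\beta]\in R$ be the class of $f_\beta$. These classes form a $k$-basis of $R$. If $\alpha+\gamma\in\mc B$, then $c_\alpha c_\gamma/c_{\alpha+\gamma}\in V$, and $[\alpha][\gamma]$ is the residue of this element times $[\alpha+\gamma]$. Otherwise $[\alpha][\gamma]=0$.

An \textit{atom} is an element of $\mc B$ of the form $p^r\e_i$. Its degree is at most $q$. By expansion in base $p$, each $\beta\in\mc B$ is uniquely a sum of atoms, each repeated fewer than $p$ times. We call $\alpha,\gamma\in\mc B$ \textit{carry-free} if each atom occurs fewer than $p$ times in $\alpha$ and $\gamma$ together. By Lucas' theorem this means that $\binom{\alpha+\gamma}{\alpha}\neq0$; all binomial coefficients are taken modulo $p$. We shall often use the following fact.

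\begin{lemma}\label{lem: atoms}
A family of atoms of degree $\leq p^r$ whose total degree is $\geq p^r$ has a subfamily of total degree exactly $p^r$.
\end{lemma}

\begin{proof}
Add the atoms in order of decreasing degree. The amount still missing is always a multiple of the next degree, so the sum reaches $p^r$ without exceeding it.
\end{proof}

The next lemma uses only that $Q$ is free. It needs neither the $\mc F$-condition nor the bounds on $n$.

\begin{lemma}\label{lem: products}
Let $\alpha,\gamma\in\mc B$ be carry-free, with $|\alpha|\leq n$, and put $\beta=\alpha+\gamma$.
\begin{enumerate}
\item If $\gamma\neq0$ and $\binom{|\gamma|-1}{n-|\alpha|}\neq0$, then $[\alpha][\gamma]\neq0$.
\item There is a decomposition $\beta=\mu+\mu'$ in $\mc B$ with $|\mu|\leq n$, $\binom\mu\alpha\neq0$ and $[\mu][\mu']\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_i=1\otimes u_i-u_i\otimes1$. The module $\PP^n_{S/K}$ is $\mathbb N_0^d$-graded. It has the two $S$-bases $\{z^\mu\}$ and $\{1\otimes u^\mu\}$, both indexed by the $\mu\in\mc B$ with $|\mu|\leq n$. Expanding $1\otimes u^\beta$ in the first basis and converting to the second, we get
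\begin{equation}\label{eq: Taylor}
1\otimes u^\beta=\sum_{\substack{\mu+\mu'=\beta\\|\mu|\leq n}}\tau_\mu\,u^{\mu'}\otimes u^\mu,\qquad
\tau_\mu=\binom\beta\mu\sum_{i=0}^{n-|\mu|}(-1)^i\binom{|\mu'|}{i}.
\end{equation}
If $\mu'\neq0$, the last sum equals $(-1)^{n-|\mu|}\binom{|\mu'|-1}{n-|\mu|}$.

By \eqref{eq: fiber of Q} and Nakayama's lemma, the $1\otimes f_\mu$ with $|\mu|\leq n$ form a $C$-basis of $Q$. So we can write $1\otimes f_\beta=\sum b_{\mu'\mu}f_{\mu'}\otimes f_\mu$ with $b_{\mu'\mu}\in V$. The lowest homogeneous components $c_{\mu'}c_\mu u^{\mu'}\otimes u^\mu$ of the elements $f_{\mu'}\otimes f_\mu$ are linearly independent. Hence $b_{\mu'\mu}=0$ for $\mu+\mu'<\beta$, and
\[
b_{\mu'\mu}\,c_{\mu'}c_\mu=\tau_\mu c_\beta\qquad\text{for }\mu+\mu'=\beta.
\]
If $\tau_\mu\neq0$, it follows that $c_\mu c_{\mu'}/c_\beta$ is a unit of $V$, so $[\mu][\mu']\neq0$. This proves (1). Comparing the coefficients of $z^\alpha$ in \eqref{eq: Taylor} gives $\sum_\mu\tau_\mu\binom\mu\alpha=\binom\beta\alpha\neq0$, and this proves (2).
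\end{proof}

\begin{proposition}\label{prop: degree q}
Assume that $n=q$ or $N>n+q$. Then
\begin{equation}\label{eq: degree q}
[\alpha][\gamma]\neq0\quad\text{for all carry-free $\alpha,\gamma\in\mc B$ with $|\alpha|=q$.}
\end{equation}
\end{proposition}

\begin{proof}
For $n=q$ this is Lemma \ref{lem: products}(1), so we assume that $N>n+q$. Recall that $q\leq n<pq$. By the same lemma and Lucas' theorem, a carry-free pair satisfies $[\alpha][\gamma]\neq0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $|\alpha|+|\gamma|=n+1$;
\item $|\alpha|=q$ and $|\gamma|=n+1$;
\item $|\gamma|=jq$ with $1\leq j\leq p$, and $|\alpha|\leq n<|\alpha|+jq$.
\end{enumerate}
Put $\eta=q\e_1$ and $y=[\eta]$. The vectors of $\mc B$ that do not contain the atom $\eta$ are those bounded componentwise by $\omega=(q-1,q_2-1,\ldots,q_d-1)$. We have $|\omega|=N-(p-1)q$.

\medskip

\textit{Step 1: $y^j\neq0$ for $j\leq\min\{p-1,\lfloor n/q\rfloor+1\}$.}
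Let $i=\min\{p-2,\lfloor(n+1)/q\rfloor\}$. Then $0\leq n+1-iq\leq|\omega|$. Indeed, for $i=p-2$ the upper bound is the assumption on $N$, and otherwise $n+1-iq\leq q-1$. So some $\beta\in\mc B$ of degree $n+1$ contains $\eta$ exactly $i$ times. By (b), $y[\beta]\neq0$. By (a), $[j\eta]$ divides $[\beta]$ for $j\leq i$. Thus $y[j\eta]\neq0$ for $j\leq i$, and so $y^{i+1}\neq0$.

\medskip

\textit{Step 2: $y[\gamma]\neq0$ if $\eta,\gamma$ are carry-free and $|\gamma|\leq n$.}
Write $\gamma=\gamma^0+i\eta$, where $\gamma^0$ does not contain $\eta$ and $i\leq p-2$. Let $j\geq1$ be the least integer with $|\gamma|+jq>n$. Then $j\leq\lfloor n/q\rfloor+1$.

Suppose first that $|\gamma^0|>n-(p-1)q$. Then $i+j\leq p-1$, so $\gamma$ and $j\eta$ are carry-free, and $[\gamma][j\eta]\neq0$ by (c). By Step 1, $y$ divides $[j\eta]$, and we are done.

Otherwise $i+j=p$, so $2\leq j\leq p$. Now $|\omega-\gamma^0|\geq N-n>q$. By Lemma \ref{lem: atoms}, some of the atoms of $\omega-\gamma^0$ add up to a vector $\alpha$ of degree $q$. The first case applies to $\alpha+(j-2)\eta$, because its degree is $(j-1)q\leq n$ and $|\alpha|>n-(p-1)q$. Hence $y$ divides $[\alpha+(j-1)\eta]$. The vectors $\gamma$ and $\alpha+(j-1)\eta$ are carry-free, and the second has degree $jq$. By (c) the product of their classes is non-zero, so $y[\gamma]\neq0$.

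\medskip

\textit{Step 3: the general case.}
Let $\alpha,\gamma$ be as in \eqref{eq: degree q}, and suppose first that $|\alpha+\gamma|\leq n$. By Step 2 we may assume that $\alpha\neq\eta$, so $\alpha$ does not contain $\eta$. Choose $j$ with $n-q<|\gamma|+jq\leq n$. Since $n<pq$, we have $\gamma+j\eta\in\mc B$, and this vector and $\alpha$ are carry-free. By (c), $[\gamma+j\eta][\alpha]\neq0$. By Step 2, applied $j$ times, $[\gamma]$ divides $[\gamma+j\eta]$. Thus $[\alpha][\gamma]\neq0$.

For arbitrary $\gamma$, take $\mu$ as in Lemma \ref{lem: products}(2). By the case just treated, $[\alpha]$ divides $[\mu]$, which in turn divides $[\alpha+\gamma]$. Since $R$ is graded, this means that $[\alpha][\gamma]\neq0$.
\end{proof}

\subsection{A bound for the degrees of the relations}\label{ss: relations}
Let $P$ be the polynomial ring over $k$ in variables $X_\alpha$, where $\alpha\in\mc B$ and $1\leq|\alpha|\leq q$. We give $X_\alpha$ multidegree $\alpha$ and degree $|\alpha|$. We write $P_{>j}$ for the span of the monomials of degree $>j$, and we put $\mf M=P_{>0}$.

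\begin{proposition}\label{prop: relations}
Assume \eqref{eq: degree q}. The map $P\to R$, $X_\alpha\mapsto[\alpha]$, is surjective. Its kernel is generated by multihomogeneous elements of degree $\leq2q$ together with $X_{q\e_1}^p,\ldots,X_{q\e_a}^p$.
\end{proposition}

\begin{proof}
Surjectivity follows by induction on the degree from Lemma \ref{lem: atoms} and \eqref{eq: degree q}. The listed powers lie in the kernel, as $pq\e_i\notin\mc B$. Let $R'$ be the quotient of $P$ by these powers and by all the relations of degree $\leq2q$. It suffices to show that $R'_\beta=0$ for $\beta\notin\mc B$ and that $\dim R'_\beta\leq1$ for $\beta\in\mc B$. This is clear for $|\beta|\leq2q$.

Consider a monomial of multidegree $\beta$, with $|\beta|>2q$, that is non-zero in $R'$. Among the monomials whose class is a non-zero multiple of its class, choose $M=X_{\gamma_1}\cdots X_{\gamma_l}$ with the least total number of atoms in the $\gamma_i$ and, subject to this, with the fewest factors of degree $<q$.

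The product $X_\gamma X_{\gamma'}$ of two of the factors has degree $\leq2q$, so it is non-zero in $R$ and $\gamma+\gamma'\in\mc B$. If its degree is $\leq q$, it is proportional in $R'$ to $X_{\gamma+\gamma'}$. Otherwise, by \eqref{eq: degree q}, it is proportional to $X_\alpha X_{\gamma+\gamma'-\alpha}$ for any $\alpha$ of degree $q$ formed from the atoms of $\gamma+\gamma'$. A carry lowers the number of atoms. So the choice of $M$ implies that any two factors are carry-free, and that at most one has degree $<q$. It also follows that we may \textit{exchange} families of atoms of equal total degree between two factors. An exchange multiplies the class of $M$ by a non-zero scalar and preserves both minimality properties.

We claim that no atom $c$ occurs $p$ or more times in $M$. If $|c|=q$, then $X_c^p$ would divide $M$, and $M$ would vanish in $R'$. Let $|c|<q$. Then $c$ occurs in at least two factors, hence in one of degree $q$, say $j$ times with $1\leq j<p$. In this factor, the total degree of the atoms of degree $\leq|c|$ is a positive multiple of $p|c|$. So those different from $c$ have total degree at least $|c|$. By Lemma \ref{lem: atoms}, we can exchange some of them for a copy of $c$ taken from another factor. This raises $j$ by one, and still $j<p$, because the two factors were carry-free. The step can thus be repeated indefinitely, which is absurd. This proves the claim.

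Hence $\beta\in\mc B$, and the atoms in $M$ are exactly those of $\beta$. Fix a list $c_1,c_2,\ldots$ of them, with repetitions, in order of decreasing degree. Some initial segment has a sum $\alpha$ of degree $q$. Choose a factor of $M$ of degree $q$. Suppose that it contains $c_1,\ldots,c_{i-1}$ but not the next term $c_i$ of this segment. Its other atoms have degree $\leq|c_i|$ and total degree $\geq|c_i|$, so we can exchange some of them for $c_i$. In the end this factor becomes $X_\alpha$. Since $\alpha$ depends only on $\beta$, we get $R'_\beta=X_\alpha R'_{\beta-\alpha}$, and we conclude by induction.
\end{proof}

\begin{corollary}\label{cor: relations}
Assume \eqref{eq: degree q}. Let $\pi\colon P\to\bar C$ send $X_\alpha$ to the class of $f_\alpha$, and let $I=\ker\pi$. Then $\pi$ is surjective, $\pi(P_{>j})=\bar F^{j+1}$ for all $j$, and:
\begin{enumerate}
\item the image of $I\cap P_{>2q}$ in $I/\mf MI$ has dimension at most $a$;
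\item $I\cap P_{>pq}\subset\mf MI$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\pi$ respects the filtrations by multidegree, and its associated graded map is the surjection $P\to R$. So $\pi$ is surjective on each step of the filtration. In particular, each generator $\rho$ in Proposition \ref{prop: relations} is the lowest component of some $\tilde\rho\in I$.

Let $G\in I\cap P_{>j}$. Its lowest component is a relation of $R$, say $\sum h_\rho\rho$ with multihomogeneous $h_\rho$. Subtracting $\sum h_\rho\tilde\rho$ from $G$ raises its lowest multidegree. After finitely many steps we reach $P_{>N+q}\subset\mf MP_{>N}\subset\mf MI$. Each term $h_\rho\tilde\rho$ lies in $\mf MI$ unless $h_\rho$ is a non-zero constant, and in that case $\deg\rho>j$. So $G$ is congruent modulo $\mf MI$ to a linear combination of the $\tilde\rho$ with $\deg\rho>j$. There are at most $a$ of them for $j=2q$, and none for $j=pq$.
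\end{proof}

\subsection{Pure inseparability over a valuation ring}\label{ss: element}
We now use the $\mc F$-condition. By Proposition \ref{prop: known}(4), the subalgebra $\bar B:=k[\bar C^q]$ has dimension $\dim_KK[S^q]=p^a$, and $\bar C$ is free over it. Since $k$ is perfect, its maximal ideal is $\{x^q:x\in\bar F^1\}$. The $p$-th powers of these elements are zero.

\begin{proposition}\label{prop: large}
Assume \eqref{eq: degree q}. Then some $x\in\bar F^1$ satisfies $x^j\notin\bar F^{j+1}$ for all $j<pq$.
\end{proposition}

\begin{proof}
We first find $x$ with $x^q\notin\bar F^{q+1}$. Suppose that there is none, and take a minimal presentation $\bar B=k[Y_1,\ldots,Y_m]/I'$. Then the inclusion $\bar B\subset\bar C$ lifts to a map $\phi\colon k[Y]\to P$ with $\phi(Y_i)\in P_{>q}$. Since $I'\subset\langle Y\rangle^2$, we have $\phi(I')\subset I\cap P_{>2q}$. Krull's height theorem, Theorem \ref{thm: Avramov} and Corollary \ref{cor: relations}(1) give
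\[
m\leq\dim_kI'/\langle Y\rangle I'\leq a.
\]
But $I'$ contains all the $Y_i^p$, and $\dim\bar B=p^a$. Hence $m=a$ and $I'=\langle Y_1^p,\ldots,Y_a^p\rangle$. Now $Y_1^p\notin\langle Y\rangle I'$, whereas $\phi(Y_1^p)\in I\cap P_{>pq}\subset\mf MI$. This contradicts Theorem \ref{thm: Avramov}.

Lift $x$ to $F^1$. As $x^q\notin F^{q+1}$, the linear part of $x$ involves some $u_i$ with $q_i=pq$. Since $x^{pq}=0$, we may replace this coordinate by $x$ and assume that $u_1=x$. The filtration $F$ does not change. We form $R$ with the new coordinates. In the cases covered by Proposition \ref{prop: degree q}, property \eqref{eq: degree q} holds for every choice of coordinates, and it is in this sense that we assume it here.

Let $\xi\in R_{\e_1}$ be the class of $x$. Because $j\e_1$ is the largest vector of its degree, the class of $x^j$ in $\bar C$ lies outside $\bar F^{j+1}$ if and only if $\xi^j\neq0$. So $\xi^j\neq0$ for $j\leq q$. If $\xi^j\neq0$ and $j+q<pq$, then $\xi^{j+q}$ is a non-zero multiple of $[q\e_1][j\e_1]$, which is non-zero by \eqref{eq: degree q}.
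\end{proof}

In the cases not covered by Proposition \ref{prop: degree q}, a dimension count gives the same conclusion.

\begin{proposition}\label{prop: small}
Assume that $N\leq pq+q-3$. Then some $x\in\bar F^1$ satisfies $x^j\notin\bar F^{j+1}$ for all $j<pq$.
\end{proposition}

\begin{proof}
The assumption says that $\sum_{i\geq2}(q_i-1)\leq q-2$. Hence $q\geq p$, and $q_i\leq q/p$ for $i\geq2$. So $\dim\bar B=p$, and the local algebra $G:=k[\bar C^{q/p}]$ is free of rank $p$ over $\bar B=k[G^p]$. Let $\m$ be the maximal ideal of $G$. The closed fiber of $\bar B\subset G$ has dimension $p$, and it is the quotient of $G$ by an ideal contained in $\m^p$. Suppose that $\m$ is not principal. Then this fiber has embedding dimension at least two, so the $(p-1)$-st power of its maximal ideal is zero. This gives $\m^{p-1}\subset\m^p$, hence $\m^{p-1}=0$ and $\bar B=k$, which is false. So $\m$ is principal, and $\bar B=k[x^q]$ for some $x\in\bar F^1$.

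By freeness, $\dim\bar C/x^q\bar C=(\dim\bar C)/p$. A Jordan block of multiplication by $x$ has size $l\leq pq$ and contributes $\min\{l,q\}\geq l/p$ to the left side, with equality only for $l=pq$. So all blocks have size $pq$, and $\dim\bar C/x\bar C=r:=q_2\cdots q_d$.

For $q\leq j<pq$ we have $\dim S_j=r$. Thus the map
\[
x\colon\bar C/\bar F^j\longrightarrow\bar C/\bar F^{j+1}
\]
goes to a space whose dimension is larger by $r$, and its cokernel has dimension $\leq r$. So it is injective. Take $h\in\bar F^{q-1}\setminus\bar F^q$. Injectivity for $q\leq j\leq2q-2$ gives $x^{q-1}h\notin\bar F^{2q-1}$, and therefore $x^{q-1}\notin\bar F^q$. This proves the assertion for $j<q$, and injectivity extends it to all $j<pq$.
\end{proof}

\begin{corollary}\label{cor: valuation}
In Setting \ref{setting}, the extension $V\subset C$ is purely inseparable.
\end{corollary}

\begin{proof}
If $n=q$ or $N>n+q$, Propositions \ref{prop: degree q} and \ref{prop: large} apply. Otherwise $N\leq n+q\leq pq+q-3$, and Proposition \ref{prop: small} applies. In both cases we conclude by Proposition \ref{prop: criterion}.
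\end{proof}

\subsection{Extensions of an arbitrary ring}\label{ss: general}
We call $A\subset C$ \textit{generically purely inseparable} if $A_{\mf q}\subset C_{\mf q}$ is purely inseparable for every minimal prime $\mf q\subset A$.

\begin{theorem}\label{thm: operators}
Let $A\subset C$ be an $\mc F$-extension of exponent $e\geq1$ with $\Spec(A)$ connected, and let $p^{e-1}\leq n\leq\max\{p^{e-1},p^e-3\}$. Assume that $\Diff^n_A(C)$ is a $C$-direct summand of $\End_A(C)$, and that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $n=p^{e-1}$;
\item $\Diff^n_A(C)\neq\End_A(C)$;
\item $A\subset C$ is generically purely inseparable.
\end{enumerate}
Then $A\subset C$ is purely inseparable.
\end{theorem}

\begin{proof}
The module $Q_0:=\Diff^n_A(C)^*$ is a projective quotient of $C\otimes_AC$, and the quotient map factors through $\PP^n_{C/A}$. Thus $\PP^n_{C/A}\cong Q_0\oplus T$, where $T$ is finitely presented and $T^*=0$.

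Let $\mf q$ be a minimal prime. We claim that $T_{\mf q}=0$. The entries of a minimal presentation matrix of $T_{\mf q}$ generate a nilpotent ideal of the zero-dimensional local ring $C_{\mf q}$. So some non-zero element kills all of them. If $T_{\mf q}\neq0$, this element gives a non-zero map $T_{\mf q}\to C_{\mf q}$, contrary to $T^*=0$. Hence $\PP^n_{C_{\mf q}/A_{\mf q}}=(Q_0)_{\mf q}$ is free.

By connectedness, $C^{[e-1]}$ has constant rank $>1$ over $A$. Its formation commutes with base change, so the maximal ideal of $\kappa\otimes_AC$ has an element with non-zero $q$-th power. Thus $N_C(\mf q)\geq q$. In case (ii), the constant rank of $Q_0$ is smaller than that of $C$, and so $N_C(\mf q)>n$. In cases (i) and (ii), therefore, Proposition \ref{prop: local} applies to $A_{\mf q}\subset C_{\mf q}$, and (iii) holds.

Let now $\p$ be any prime, and choose a minimal prime $\mf q\subset\p$. Let $K$ be an algebraic closure of the fraction field of $A/\mf q$, and let $V$ be a valuation ring of $K$ that dominates $(A/\mf q)_\p$. Then $V\subset V\otimes_AC$ is an $\mc F$-extension. Its generic fiber $S$ is a truncated polynomial algebra by (iii), of exponent exactly $e$ because $C^{[e-1]}$ has rank $>1$. The module $V\otimes_AQ_0$ is free over the local ring $V\otimes_AC$, and its generic fiber is $\PP^n_{S/K}$. So it is the module $Q$ of Setting \ref{setting}. By Corollary \ref{cor: valuation}, $V\subset V\otimes_AC$ is purely inseparable. By Proposition \ref{prop: known}(3), so are its special fiber and the fiber of $C$ at $\p$. Since $\p$ is arbitrary, Proposition \ref{prop: known}(4) ends the proof.
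\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: A} and \ref{thm: C}]
Theorem \ref{thm: A} follows from Theorem \ref{thm: dBS}, Corollary \ref{cor: parts} and case (i) of Theorem \ref{thm: operators}. Case (ii) gives the sufficiency in Theorem \ref{thm: C}. Conversely, let $A\subset C$ be purely inseparable of exponent $e$. Then $\Diff^n_A(C)$ is a direct summand by Theorem \ref{thm: dBS}. The geometric fibers have a coordinate $u$ with $u^{p^e-1}\neq0$. Hence, for $n\leq p^e-3$, the rank of $\PP^n_{C/A}$ is smaller than that of $C$, and the summand is proper.
\end{proof}

\section{Examples on the range of orders}\label{sec: examples}

We finish by testing the hypotheses. Throughout, $k$ is a field of characteristic $p$, $e\geq1$ and $q=p^{e-1}$. The first example shows that no order below $q$ is enough, either for principal parts or for differential operators.

\begin{example}\label{ex: low}
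Let $A=k$ and $C=k[x_1,x_2]/\langle x_1^q,x_2^q\rangle^2$. For $i<e-1$, the ring $C^{[i]}$ has the $p$-basis $x_1^{p^i},x_2^{p^i}$ over $C^{[i+1]}$, and $C^{[e-1]}\cong k[y_1,y_2]/\langle y_1,y_2\rangle^2$. So $A\subset C$ is an $\mc F$-extension of exponent $e$ that is not purely inseparable. Let $n<q$. Applying Lemma \ref{lem: decomposition} $e-1$ times, we only meet principal parts of $C^{[e-1]}$ of order $\leq0$. Hence $\PP^n_{C/A}$ is free, $J^{n+1}\neq0$, and $\Diff^n_A(C)$ is a proper direct summand.
\end{example}

The next example shows that the interval in Theorem \ref{thm: C} cannot be enlarged when $p\geq5$.

\begin{example}\label{ex: sharp}
Let $p\geq5$ and consider
\[
A=k[s^p]\ \subset\ B=k[s^2,s^{p-2}]\ \subset\ C=B[x_1,x_2]/\langle x_1^q-s^2,\ x_2^q-s^{p-2}\rangle.
\]
Here $B=C^{[e-1]}$ is free of rank $p$ over $A$, and the earlier steps of the tower have $p$-bases as in Example \ref{ex: low}. So $A\subset C$ is a generically purely inseparable $\mc F$-extension of exponent $e$. It is not purely inseparable, because
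\[
B/s^pB\cong k[y_1,y_2]/\langle y_1y_2,\ y_2^2-y_1^{p-2}\rangle
\]
has dimension $p$ and embedding dimension two.

We claim that $\Diff^j_A(B)$ is a direct summand of $\End_A(B)$ for $j\leq0$ and for $j\geq p-2$. The case $j\leq0$ is clear. We have $B\otimes_AB\subset k(s)[z]/\langle z^p\rangle$, where $z=1\otimes s-s\otimes1$. So $\Diff^j_A(B)=\End_A(B)$ for $j\geq p-1$. Also, $\Diff^{p-2}_A(B)$ consists of the linear forms that vanish on $W:=(B\otimes_AB)\cap\langle z^{p-1}\rangle$, which is the annihilator of the diagonal ideal. The plane curve $B$ is Gorenstein, so $\omega_B=\Hom_A(B,A)$ is an invertible $B$-module. Under $B\otimes_AB=\Hom_A(\omega_B,B)$, the submodule $W$ becomes $\Hom_B(\omega_B,B)$. This inclusion is split locally by evaluation at a generator of $\omega_B$. Hence $(B\otimes_AB)/W$ is projective, and the claim follows.

Apply Lemma \ref{lem: decomposition} $e-1$ times and dualize. The inclusion $\Diff^n_A(C)\subset\End_A(C)$ becomes the direct sum of the inclusions
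\[
C\otimes_B\Diff^j_A(B)\subset C\otimes_B\End_A(B),\qquad j=\lfloor(n-|\alpha|)/q\rfloor,\quad\alpha\in\{0,\ldots,q-1\}^2.
\]
If $n<q$, all these $j$ are $\leq0$. If $n\geq pq-2$, all are $\geq p-2$. So $\Diff^n_A(C)$ is a direct summand for every $n$ outside $[p^{e-1},p^e-3]$. It is proper for $n<q$, and also for $n=pq-2$, where the value $j=p-2$ occurs.
\end{example}

Together with Theorem \ref{thm: operators}(iii), this gives the exact set of orders.

\begin{corollary}
Let $p\geq5$, $e\geq1$ and $n\geq0$. The following are equivalent.
\begin{enumerate}
\item Every generically purely inseparable $\mc F$-extension $A\subset C$ of exponent $e$, with $\Spec(A)$ connected and with $\Diff^n_A(C)$ a $C$-direct summand of $\End_A(C)$, is purely inseparable.
\item $p^{e-1}\leq n\leq p^e-3$.
\end{enumerate}
\end{corollary}

Without the $\mc F$-condition, the operators of order $q$ do not even control those of order one.

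\begin{example}\label{ex: F needed}
Let $e\geq2$ and $A=k[t]$. Let $C\subset A[u_1,u_2]/\langle u_1^{pq},u_2^{pq}\rangle$ be the subalgebra with $A$-basis $f_\beta=t^{\lceil|\beta|/q\rceil}u^\beta$. It has exponent $e$. Take $n=q$ in \eqref{eq: Taylor}. If $\mu,\mu'\neq0$ and $\tau_\mu\neq0$, then the remainder of $|\mu'|-1$ modulo $q$ is at least $q-|\mu|$. Hence $\lceil|\beta|/q\rceil=\lceil|\mu|/q\rceil+\lceil|\mu'|/q\rceil$, and so $1\otimes f_\beta=\sum\tau_\mu f_{\mu'}\otimes f_\mu$ in the generic principal parts. The image of $C\otimes_AC$ there is thus free on the $1\otimes f_\mu$ with $|\mu|\leq q$, and its dual $\Diff^q_A(C)$ is a direct summand of $\End_A(C)$.

If $\Diff^1_A(C)$ were a direct summand, Lemma \ref{lem: products} with $n=1$ would give $[\e_1][\e_2]\neq0$ over a valuation ring dominating $k[t]_{\langle t\rangle}$. This is false, since $f_{\e_1}f_{\e_2}=tf_{\e_1+\e_2}$. In particular, $A\subset C$ is not purely inseparable.
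\end{example}

Our last example is the exception in Theorem \ref{thm: A}.

\begin{example}\label{ex: quadratic}
Let $p=2$, $e\geq2$, $A=k[t]/\langle t^q\rangle$ and $C=A[x]/\langle x^2-tx\rangle$. Then $x^q=t^{q-1}x\notin A$ and $x^{2q}=0$, so the exponent is $e$. The generator $z=1\otimes x-x\otimes1$ of $J$ satisfies $z^2=tz$. Hence $J^{q+1}=0$ and $\PP^q_{C/A}$ is free. But $\Omega_{C/A}\cong C/tC$ is not projective, so $A\subset C$ is not purely inseparable.
\end{example}

\end{document}
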